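\documentclass[pre,amsmath,amssymb,onecolumn]{revtex4}
\def\C{{\bf C}}
\def\M{{\bf M}}
\def\x{{\bf x}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\T{{\dagger}}

\begin{document}

\title{Narrowest distributions of quadratic forms for non-centered Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadratic statistic of a single random trajectory is useful only if its distribution is narrow. For a non-centered Gaussian process, Grebenkov found the quadratic form that minimizes one even cumulant at fixed mean. We optimize the whole distribution. Given any quadratic form, possibly indefinite, and any positive target value, an explicit two-parameter family contains a form that is at least as likely to fall in every interval around the target. Apart from trivial cases, the two distribution functions cross exactly once. One may prescribe either the crossing point or the equality of the means. This extends a theorem of Diaconis and Perlman to non-centered and indefinite forms, and reduces the minimization of any bowl-shaped loss to two variables. We determine exactly which forms cannot be improved for all convex losses at once. We also obtain sharp bounds on odd cumulants, skewness and kurtosis, and a form independent of the drift amplitude whose variance is within a factor $1+1/(4N)$ of the optimum for a trajectory of $N$ points.
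\end{abstract}

\maketitle

\section{Introduction}

When only one trajectory of a random process is available, it is usually summarized by a quadratic statistic, such as the time averaged (TA) mean square displacement (MSD) or velocity auto-correlation function (VACF) \cite{Qian,Michalet,G11}. The outcome is itself random. It is therefore natural to look for the quadratic statistic that fluctuates least.

Let $\x\in\R^N$, $N\ge2$, be a Gaussian vector with mean $\x^0\ne0$ and positive definite covariance matrix $\C$. Let $\chi=\frac12\x^\T\M\x$, where $\M$ is real and symmetric. We set $\gamma=\x^{0,\T}\C^{-1}\x^0$ and call the matrices
\begin{equation}\label{axial}
\M_{a,b}=b\,\C^{-1}-\frac{b-a}{\gamma}\,(\C^{-1}\x^0)(\C^{-1}\x^0)^\T,\qquad 0\le a\le b,
\end{equation}
and their forms $\chi_{a,b}$, {\it axial}. Grebenkov \cite{G13} showed that, at fixed mean $\kappa_1>0$, a cumulant $\kappa_m$ of even order is minimized by the axial form with $a/b=[(1+\gamma)/(1+m\gamma)]^{1/(m-1)}$. He left open the optimization of odd cumulants, skewness and kurtosis.

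A cumulant does not determine the probability that a measurement misses its target by more than a given amount. For centered processes, such probabilities can be compared by a theorem of Diaconis and Perlman \cite{DP}. The distribution function of a sum of independent identically distributed gamma variables with unequal nonnegative weights crosses that of the equally weighted sum with the same mean exactly once. This property is delicate. Yu \cite{Yu} proved it for all pairs of weight vectors ordered by majorization when the gamma shape is at least $1$, and disproved that extension for smaller shapes, including the shape $1/2$ of a squared Gaussian variable. Further tail comparisons for centered forms are given in \cite{Bock,SB,RS}, and Schur-type bounds that apply to some noncentral sums in \cite{Tong}; see \cite{Ahmed} for a recent survey of Gaussian quadratic forms. We know of no single crossing theorem for general non-centered forms.

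In this paper, we prove such a theorem. Every non-axial form with a positive eigenvalue is improved, on all intervals around a given target at once, by a single axial form. No condition is imposed on $N$, on $\gamma$, on the confidence level, or on the signs of the other eigenvalues. The proof deforms the distribution through laws that are not those of quadratic forms, which gives access to a log-concavity property. We then show that the axial family essentially cannot be reduced when $\gamma\ge1$. For convex losses at fixed mean, the unimprovable forms are exactly the axial ones with $a/b\ge1/(1+\gamma)$. Two more elementary arguments give the optimal odd cumulants, skewness and kurtosis, and improve the sub-optimal matrix of \cite{G13}. We illustrate the results on fractional Brownian motion with drift.

\section{Distribution of quadratic forms}

\subsection{Gamma and Poisson parts}

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $\C^{1/2}\M\C^{1/2}$. Let the weights $w_q$ be the squared coordinates of $\C^{-1/2}\x^0$ in an orthonormal eigenbasis, so that $\sum_q w_q=\gamma$. The characteristic function and the cumulants of $\chi$ are \cite{G13}
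\begin{equation}\label{phi}
\phi(k)=\prod_{q}(1-ik\lambda_q)^{-1/2}\exp\Big[\frac{w_q}{2}\Big(\frac1{1-ik\lambda_q}-1\Big)\Big],\qquad
\kappa_m=\frac{(m-1)!}{2}\sum_q\lambda_q^m(1+mw_q).
\end{equation}
The matrix $\M_{a,b}$ corresponds to $\lambda_1=a$, $w_1=\gamma$ and $\lambda_2=\dots=\lambda_N=b$. The partial fractions of $\phi'/\phi$ determine each nonzero eigenvalue, its multiplicity and its total weight. Hence $\M_{a,b}$ is the only matrix whose form has the law of $\chi_{a,b}$.

Throughout, $E$ is a unit exponential variable, $G$ is a gamma variable of shape $1/2$ and unit scale, and $P(w)$ is the sum of a Poisson number, with mean $w/2$, of unit exponential variables. The terms of each sum below are independent. By Eq.~(\ref{phi}), $\chi$ has the law of $\sum_q\lambda_q[G_q+P_q(w_q)]$. We let the two parts have different scales, and consider finite {\it generalized sums}
\begin{equation}\label{gen}
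S=\sum_i\lambda_iG_i+\sum_j\nu_jP_j(w_j),\qquad \lambda_i,\nu_j\in\R .
\end{equation}
If some $\lambda_i$ is positive, then $S$ has a continuous distribution function $F$ and a density $f$ that is positive on $(0,\infty)$.

Let $R_\lambda f$ be the density of $S+\lambda E$. This is again a generalized sum, because $E$ has the law of $G+G'$. The operators $R_\lambda$ multiply the characteristic function by $(1-ik\lambda)^{-1}$. They commute, $R_0=1$, and
\begin{equation}\label{res}
(1+\lambda\partial_y)R_\lambda=1,\qquad \nu R_\nu-\lambda R_\lambda=(\nu-\lambda)R_\lambda R_\nu .
\end{equation}
As long as the scales being varied are nonzero, $F(y)$ is continuously differentiable in the parameters, with (Appendix~\ref{appB})
\begin{equation}\label{der}
\frac{\partial F}{\partial\lambda_i}=-\frac12R_{\lambda_i}f,\qquad
\frac{\partial F}{\partial\nu_j}=-\frac{w_j}2R_{\nu_j}^2f,\qquad
\frac{\partial F}{\partial w_j}=-\frac{\nu_j}2R_{\nu_j}f .
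\end{equation}
Expressing such derivatives through added exponential variables is a known device for centered forms \cite{SB,RS,Yu}.

\subsection{Log-concavity and likelihood ratios}

The density of a generalized sum need not be log-concave, even for two gamma terms \cite{GO}. We use the following three properties instead.

\medskip\noindent
(L1) {\it If all scales of $S$ lie in $[0,L]$, $L>0$, then $S+LE$ has a log-concave density.}

\medskip\noindent
(L2) {\it Let $u$ be the density of a generalized sum with at least three gamma terms of positive scale. Assume that all scales are nonnegative, or that the largest scale is carried by at least three gamma terms. If $u$ is log-concave, then $u'/u$ is strictly decreasing on $(0,\infty)$.}

\medskip\noindent
They are proved in Appendices~\ref{appA} and \ref{appB}. Since convolution preserves log-concavity \cite{Prekopa}, so does every $R_\lambda$.

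For positive functions on $(0,\infty)$, write $g\prec h$ if $h/g$ is strictly increasing there. This relation is transitive and is preserved by positive linear combinations on either side.

\medskip\noindent
(L3) {\it Let $g$ be the density of a generalized sum with a positive gamma scale, let $\lambda<\nu$, and let $u=R_\lambda R_\nu g$. If $u'/u$ is strictly decreasing on $(0,\infty)$, then $R_\lambda g\prec R_\nu g$.}

\medskip\noindent
Indeed, Eq.~(\ref{res}) gives $R_\nu g/R_\lambda g=(1+\lambda\rho)/(1+\nu\rho)$ with $\rho=u'/u$. The denominator is positive, and the derivative of this ratio with respect to $\rho$ is $(\lambda-\nu)/(1+\nu\rho)^2<0$.

\section{Optimal quadratic forms}

Denote by $F_\M$ and $F_{a,b}$ the distribution functions of $\chi$ and $\chi_{a,b}$. Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\it Let $\M$ be a non-axial symmetric matrix with at least one positive eigenvalue.

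(i) For every $z>0$ there exist $0\le a\le b$, with $b>0$, such that
\begin{equation}\label{cross}
F_{a,b}(y)<F_\M(y)\quad(0<y<z),\qquad F_{a,b}(y)>F_\M(y)\quad(y>z).
\end{equation}

(ii) If $\kappa_1=\langle\chi\rangle>0$, then $z$, $a$ and $b$ can be chosen so that Eq.~(\ref{cross}) holds and $\langle\chi_{a,b}\rangle=\kappa_1$.}

\medskip\noindent
For $y\le0$ one has trivially $F_{a,b}(y)=0\le F_\M(y)$.

\subsection{Prescribed crossing point}

Fix $z>0$ and put $p=F_\M(z)\in(0,1)$. We join $\chi$ to an axial form by a continuous path of generalized sums along which $F(z)=p$. The idea of chaining comparisons that share a crossing point appears in \cite{Yu}. Except at finitely many values of the path parameter $\tau$, our path will satisfy
\begin{equation}\label{flow}
\frac{dF}{d\tau}=g_+-g_-,\qquad g_-\prec g_+ .
\end{equation}
Since $F(z)$ is constant, $g_+(z)=g_-(z)$. Hence $F(y)$ strictly decreases along the path for $0<y<z$, and strictly increases for $y>z$. This gives Eq.~(\ref{cross}).

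The path has three pieces. Each is a level curve of $F(z)$ in a two-parameter family. In each family, $F(z)$ is continuous and strictly monotone in both parameters, so the level curve is continuous and strictly monotone. By Eq.~(\ref{der}) and the implicit function theorem, it is differentiable, with nonzero derivative, except at its ends and at the finitely many points where a moving scale meets a fixed one.

\subsubsection*{Step 1: removing negative eigenvalues}

This step is skipped if $\lambda_1\ge0$. Otherwise, let $\lambda_1\le l\le0<L\le\lambda_N$, and replace each $\lambda_q$ by
\[
[\lambda_q]_l^L=\min\{\max\{\lambda_q,l\},L\},
\]
keeping the weights. The value $\Phi(l,L)=F(z)$ strictly decreases in both arguments. Moreover, $\Phi(l,\lambda_N)\le p$, and $\Phi(l,L)\to1$ as $L\to0$. The equation $\Phi=p$ therefore defines a positive decreasing function $L(l)$ on $[\lambda_1,0]$, with $L(\lambda_1)=\lambda_N$. By Eq.~(\ref{der}),
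\[
2\frac{dF}{dl}=|L'|\sum_{q:\,\lambda_q>L}(R_L+w_qR_L^2)f-\sum_{q:\,\lambda_q<l}(R_l+w_qR_l^2)f .
\]

Write $S=S_+-S_-$ by separating the positive and negative scales. The function $U=R_lR_Lf$ is the density of $(S_++LE)-(S_-+|l|E')$. It is log-concave by (L1), applied to each bracket. Its largest scale $L$ is carried by at least three gamma terms, so (L2) applies to $U$, $R_lU$ and $R_LU$.

We apply (L3) to $g=R_lf$ with $(\lambda,\nu)=(0,L)$ and $(l,L)$, and then to $g=R_Lf$ with $(\lambda,\nu)=(l,0)$ and $(l,L)$. This yields
\[
R_lf\prec U,\qquad R_l^2f\prec U,\qquad U\prec R_Lf,\qquad U\prec R_L^2f ,
\]
and Eq.~(\ref{flow}) follows. At $l=0$ we reach a nonzero positive semidefinite form. In Steps 2 and 3, $\lambda_q$ denotes its eigenvalues.

\subsubsection*{Step 2: equalizing $N-1$ gamma scales}

If $\lambda_2=\lambda_N$, we set $b=\lambda_N$ and skip this step. Otherwise, for $\lambda_2\le l\le L\le\lambda_N$, consider
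\begin{equation}\label{step2}
S=\lambda_1G_1+\sum_{q\ge2}[\lambda_q]_l^L\,G_q+\sum_q\min\{\lambda_q,L\}\,P_q(w_q).
\end{equation}
The small gamma scales are raised while the corresponding Poisson scales stay in place. This is where the path may leave the class of quadratic forms.

Again $\Phi(l,L)=F(z)$ strictly decreases in both arguments, and $\Phi(\lambda_2,\lambda_N)=p$. Hence $\Phi(b,b)=p$ for a unique $b\in(\lambda_2,\lambda_N)$. For $l\in[\lambda_2,b]$ we have $\Phi(l,b)\ge p\ge\Phi(l,\lambda_N)$. The level curve is thus a function $L(l)$ that decreases from $\lambda_N$ to $b$. Along it,
\[
2\frac{dF}{dl}=|L'|\sum_{q:\,\lambda_q>L}(R_L+w_qR_L^2)f-\sum_{q\ge2:\,\lambda_q<l}R_lf .
\]
All scales lie in $[0,L]$, so $R_lR_Lf$ and $R_L^2f$ are log-concave by (L1). Properties (L2) and (L3) give $R_lf\prec R_Lf\prec R_L^2f$, which implies Eq.~(\ref{flow}).

At the end of this step, the gamma scales are $\lambda_1,b,\dots,b$. The Poisson scales are $\nu_q=\min\{\lambda_q,b\}\in[\lambda_1,b]$.

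\subsubsection*{Step 3: collecting the Poisson weights}

Let $\nu_*=\max\{\nu_q:w_q>0\}$. If $\nu_*=\lambda_1$, we already have the law of $\chi_{\lambda_1,b}$ and skip this step. Otherwise, for $0\le\theta\le1$ and $\lambda_1\le a\le\nu_*$, consider
\[
S=aG_1+b\sum_{q\ge2}G_q+aP_0(\theta\gamma)+\sum_q\max\{a,\nu_q\}\,P_q\big((1-\theta)w_q\big).
\]
At $(\theta,a)=(0,\lambda_1)$ this is the end point of Step 2. At $\theta=1$ it has the law of $\chi_{a,b}$. Equations (\ref{res}) and (\ref{der}) give
\[
2\frac{\partial F}{\partial\theta}=\sum_{q:\,\nu_q>a}w_q(\nu_q-a)R_aR_{\nu_q}f,\qquad
2\frac{\partial F}{\partial a}=-(R_a+WR_a^2)f,
\]
where $W=\theta\gamma+(1-\theta)\sum_{q:\,\nu_q<a}w_q$.

Thus $F(z)$ strictly decreases with $a$, and strictly increases with $\theta$ when $a<\nu_*$. At $a=\nu_*$ it does not depend on $\theta$, so it is smaller than $p$. The equation $F(z)=p$ therefore defines an increasing function $a(\theta)\in[\lambda_1,\nu_*)$ on all of $[0,1]$.

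For each $q$ with $\nu_q>a$, the density $u_q=R_aR_{\nu_q}f$ is log-concave. If $N\ge3$, this follows from (L1) because $bG_2+bG_3$ has the law of $bE$. If $N=2$, then $\nu_q>a\ge\lambda_1$ forces $\nu_q=b$, and (L1) applies to $R_{\nu_q}f$. We use (L2) for $u_q$ and $R_au_q$, and (L3) for $g=R_af$ with $(\lambda,\nu)=(0,\nu_q)$ and $(a,\nu_q)$. This gives
\[
R_af\prec u_q,\qquad R_a^2f\prec u_q ,
\]
so Eq.~(\ref{flow}) holds on the last piece as well.

All three steps are skipped only if $\M$ is axial. Part (i) is proved.

\medskip
The end point can be found without following the path. In terms of the original eigenvalues, with $\lambda^+=\max\{\lambda,0\}$, one first finds $b>0$ and then $a\ge0$ from
\begin{equation}\label{recipe}
\P\Big\{\lambda_1^+G_1+b\sum_{q\ge2}G_q+\sum_q\min\{\lambda_q^+,b\}P_q(w_q)\le z\Big\}=F_\M(z),\qquad F_{a,b}(z)=F_\M(z).
\end{equation}
Each left-hand side strictly decreases in its unknown, so the roots are unique. The construction shows that they exist and satisfy $0\le a\le b\le\lambda_N$.

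\subsection{Prescribed mean}

Both equations (\ref{recipe}) are continuous in all variables and strictly monotone in the unknown. Hence $a$, $b$ and the mean $\bar\kappa(z)=\frac12[a(1+\gamma)+b(N-1)]$ are continuous functions of $z$. It suffices to show that $\bar\kappa$ takes values on both sides of $\kappa_1$.

Let $z\to\infty$ along a sequence for which $(a,b)$ converges. By Eq.~(\ref{cross}), the limiting axial form is stochastically larger than $\chi$. Its law differs from that of $\chi$, because $\M$ is not axial. Its mean therefore exceeds $\kappa_1$.

Now let $z\to0$ in the same way. If $\M$ is positive semidefinite, the limiting form is stochastically smaller than $\chi$, and its mean is below $\kappa_1$ for the same reason. If $\lambda_1<0$, then $\P\{bG\le z\}\ge F_{a,b}(z)\ge F_\M(0)>0$. This forces $b\to0$, so $\bar\kappa(z)\to0<\kappa_1$. Part (ii) follows.

\subsection{Error probabilities and bowl-shaped losses}

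Call a loss $\ell\ge0$ bowl-shaped about $z>0$ if it is nonincreasing on $(-\infty,z]$ and nondecreasing on $[z,\infty)$. Realize $\chi$ and $\chi_{a,b}$ as quantile transforms of one uniform variable. Equation (\ref{cross}) then says that $\chi_{a,b}$ almost surely lies between $z$ and $\chi$. Hence
\[
\langle\ell(\chi_{a,b})\rangle\le\langle\ell(\chi)\rangle
\]
for all such losses, with one pair $(a,b)$. A form without positive eigenvalues is no better than $\chi_{0,0}=0$.

For $0<s<t$, choosing $z\in(s,t)$ gives the sharp benchmark
\begin{equation}\label{window}
\max_{\M}\ \P\{s\le\chi\le t\}=\max_{0\le a\le b}\big[F_{a,b}(t)-F_{a,b}(s)\big].
\end{equation}
The maximum exists because the bracket is continuous and vanishes, uniformly in $a$, as $b\to0$ or $b\to\infty$. Since Eq.~(\ref{cross}) is strict, {\it every maximizer is axial}. The right-hand side requires only a one-dimensional integral:
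\[
F_{a,b}(y)=\int_{-\infty}^\infty\frac{d\xi}{\sqrt{2\pi}}\,e^{-(\xi-\sqrt\gamma)^2/2}\;\Pi\Big(\frac{y-a\xi^2/2}{b}\Big),
\]
where $\Pi$ is the gamma distribution function of shape $(N-1)/2$ and unit scale.

The axial family is not larger than needed. {\it Suppose that $0<a\le b$ and}
\begin{equation}\label{adm}
\gamma e^{-z/a}>1-a/b .
\end{equation}
{\it Then no matrix $\M\ne\M_{a,b}$ satisfies $F_\M\le F_{a,b}$ on $(-\infty,z)$ and $F_\M\ge F_{a,b}$ on $(z,\infty)$.} In particular, for $\gamma\ge1$, every positive definite axial form is unimprovable for all small enough targets.

To prove this, we note two consequences of Eq.~(\ref{phi}) for $b>0$:
\begin{equation}\label{tails}
\langle e^{s\chi_{a,b}}\rangle<\infty\iff s<1/b,\qquad
\lim_{s\to\infty}s^{N/2}\langle e^{-s\chi_{a,b}}\rangle=\frac{e^{-\gamma/2}}{\sqrt{ab^{N-1}}},
\end{equation}
the limit being infinite for $a=0$. By the theorem, it is enough to exclude axial competitors $\M_{a',b'}$. For these, Eq.~(\ref{tails}) forces $b'\le b$ and $a'b'^{N-1}\ge ab^{N-1}$, whence $a'/b'\ge a/b$. One can therefore pass from $(a,b)$ to $(a',b')$ by increasing $a$ at fixed $ab^{N-1}$, and then multiplying both parameters by a factor at least $1$.

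For a density $g$ on $(0,\infty)$, the convolution integrals give $aR_ag(z)\ge e^{-z/a}\,bR_bg(z)$. With $g=R_af$, we find along the first part that
\[
-2\frac{dF(z)}{d\ln a}=\big[a\gamma R_a^2f-(b-a)R_aR_bf\big](z)\ge b\Big[\gamma e^{-z/a}-1+\frac ab\Big]R_aR_bf(z)>0,
\]
because Eq.~(\ref{adm}) persists as $a$ and $a/b$ increase. Thus $F_{a',b'}(z)<F_{a,b}(z)$ unless $(a',b')=(a,b)$. By continuity, a competitor must satisfy $F_{a',b'}(z)=F_{a,b}(z)$, which proves the claim.

\subsection{Convex losses}

Fix the mean $\kappa_1>0$. The axial forms with this mean are the forms $\chi_r$, $0\le r\le1$, given by
\[
a=rb,\qquad b=\frac{2\kappa_1}{N-1+r(1+\gamma)} .
\]
Write $\chi'\le_{\rm cx}\chi$ if $\langle\ell(\chi')\rangle\le\langle\ell(\chi)\rangle$ for every convex $\ell$. For equal means, it suffices to check the losses $\ell(y)=(y-t)^+$, $t\in\R$ \cite{SS}.

{\it For every form $\chi$ with mean $\kappa_1$, there is an $r$ with}
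\begin{equation}\label{range}
\frac1{1+\gamma}\le r\le1
\end{equation}
{\it such that $\chi_r\le_{\rm cx}\chi$. Conversely, for $r$ in this range, $\chi\le_{\rm cx}\chi_r$ implies $\chi=\chi_r$.}

For non-axial $\chi$, take $\chi_r=\chi_{a,b}$ from part (ii) of the theorem. The difference $F_{a,b}-F_\M$ has integral zero and changes sign once, from minus to plus. Its integral over $(t,\infty)$ is therefore nonnegative for every $t$, so $\chi_r\le_{\rm cx}\chi$. This is the cut criterion of Karlin and Novikoff \cite{KN}.

It remains to remove the values $r<1/(1+\gamma)$. At fixed mean, Eq.~(\ref{der}) gives
\[
\frac{d}{da}\langle(\chi_r-t)^+\rangle=\frac{1+\gamma}2\Big[\P\{\chi_r+aY>t\}-\P\{\chi_r+bE>t\}\Big],
\]
where $Y$ equals $E$ with probability $1/(1+\gamma)$ and $E+E'$ otherwise. Since
\[
\P\{Y>y\}=e^{-y}\Big(1+\frac{\gamma y}{1+\gamma}\Big)\le e^{-y/(1+\gamma)}\qquad(y\ge0),
\]
the derivative is nonpositive as long as $a(1+\gamma)\le b$. Hence $r$ can be raised to $1/(1+\gamma)$.

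For the converse, choose $r'$ in the range (\ref{range}) with $\chi_{r'}\le_{\rm cx}\chi\le_{\rm cx}\chi_r$. Equation (\ref{tails}) again gives $b'\le b$ and $a'b'^{N-1}\ge ab^{N-1}$. The first inequality means $r'\ge r$. The second means $r'\le r$, because at fixed mean
\[
\frac{d}{da}\ln(ab^{N-1})=\frac1a-\frac{1+\gamma}b<0\qquad\text{for } r>\frac1{1+\gamma}.
\]
Thus $r'=r$, and $\chi$ has the law of $\chi_r$. The two matrices then coincide.

\subsection{Odd cumulants, skewness and kurtosis}

For ratios of cumulants, the best value of $r=a/b$ is explicit. Let $1\le n<m$ be integers, and put
\[
K_j=\frac{2\kappa_j}{(j-1)!},\qquad r_{n,m}=\Big(\frac{1+n\gamma}{1+m\gamma}\Big)^{1/(m-n)} .
\]
{\it If $m$ is even or $\M$ is positive semidefinite, then}
\begin{equation}\label{cum}
|K_n|^m\le K_m^n\,\big[N-1+(1+n\gamma)\,r_{n,m}^n\big]^{m-n}.
\end{equation}
{\it Among nonzero positive semidefinite matrices, equality holds exactly for the axial ones with $a/b=r_{n,m}$.}

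Indeed, under either assumption $K_m=\sum_q|\lambda_q|^m(1+mw_q)$. H\"older's inequality yields
\[
|K_n|\le K_m^{n/m}\Big[\sum_qh(w_q)\Big]^{1-n/m},\qquad h(w)=(1+mw)\Big(\frac{1+nw}{1+mw}\Big)^{\frac m{m-n}} .
\]
Here $h(0)=1$ and
\[
h''(w)=\frac{mn}{(1+mw)^3}\Big(\frac{1+nw}{1+mw}\Big)^{\frac m{m-n}-2}>0 .
\]
Hence $\sum_qh(w_q)\le N-1+h(\gamma)$, with equality exactly when one weight equals $\gamma$. For nonnegative eigenvalues, H\"older's inequality is an equality exactly when $\lambda_q^{m-n}\propto(1+nw_q)/(1+mw_q)$. This proves the statement.

For $n=1$ and even $m$, Eq.~(\ref{cum}) is the bound of \cite{G13}. The same formula thus holds for odd $m$ on positive semidefinite matrices. Taking $n=2$ gives the smallest skewness of a positive semidefinite form and the smallest kurtosis of an arbitrary form:
\begin{equation}
\frac{\kappa_3}{\kappa_2^{3/2}}\ge\sqrt8\,\Big[N-1+\frac{(1+2\gamma)^3}{(1+3\gamma)^2}\Big]^{-1/2},\qquad
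\frac{\kappa_4}{\kappa_2^2}\ge12\,\Big[N-1+\frac{(1+2\gamma)^2}{1+4\gamma}\Big]^{-1}.
\end{equation}

\subsection*{Sub-optimal matrix}

The direction of $\x^0$ is often known while its amplitude is not. For fixed $r$, the matrix (\ref{axial}) depends, up to normalization, only on $\C$ and on that direction. The robust choice proposed in \cite{G13} is $r=1$, that is, $\M\propto\C^{-1}$.

By Eqs.~(\ref{phi}) and (\ref{cum}), the variance of $\chi_r$ and the minimal variance at the same mean satisfy
\[
\frac{\kappa_2}{2\kappa_1^2}=\frac{N-1+r^2(1+2\gamma)}{[N-1+r(1+\gamma)]^2},\qquad
\frac{2\kappa_1^2}{\kappa_2^{\rm opt}}=N-1+\frac{(1+\gamma)^2}{1+2\gamma}.
\]
Multiplying them gives the relative excess
\begin{equation}\label{excess}
\frac{\kappa_2}{\kappa_2^{\rm opt}}-1=\frac{(N-1)\,[r(1+2\gamma)-1-\gamma]^2}{(1+2\gamma)\,[N-1+r(1+\gamma)]^2}.
\end{equation}
For $\gamma=N\to\infty$, it tends to $(2r-1)^2/[2(1+r)^2]$, which equals $1/8$ at $r=1$. The choice $r=1/2$ instead gives
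\begin{equation}\label{half}
\frac{\kappa_2}{\kappa_2^{\rm opt}}-1=\frac{N-1}{(1+2\gamma)(2N-1+\gamma)^2}<\frac1{4N}\qquad\text{for all }\gamma .
\end{equation}
No choice of $r\in[0,1]$ independent of $\gamma$ is asymptotically better. A vanishing excess at $\gamma=N$ requires $r\to1/2$, and the limit $\gamma\to0$ of Eq.~(\ref{excess}) is then $(1+o(1))/(4N)$.

\section{Fractional Brownian motion}

Consider the model of \cite{G13}: a discrete fractional Brownian motion with drift $\mu\ne0$ and independent noise,
\[
\x^0=\mu(1,\dots,N)^\T,\qquad \C_{jk}=\frac{\sigma^2}2\big(j^{2H}+k^{2H}-|j-k|^{2H}\big)+\varepsilon^2\delta_{jk}.
\]
The matrices of the TA MSD and TA VACF annihilate the vector $(1,\dots,1)^\T$, as do all their linear combinations over lag times. A nonzero axial matrix is either invertible or has its kernel spanned by $\x^0$. Thus no nonzero combination is axial.

By the theorem, every such statistic with positive mean can be replaced by an axial form with the same mean and a narrower distribution in the sense of Eq.~(\ref{cross}). This holds for all $H\in(0,1)$ and all noise levels. If the starting point is unknown and $N\ge3$, one can apply the theorem to the $N-1$ increments instead. The statistic is then either axial in the increments or improved by a form that is also translation invariant.

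For Brownian motion without noise, one has $\C^{-1}\x^0=(\mu/\sigma^2)(0,\dots,0,1)^\T$ and $\gamma=N\mu^2/\sigma^2$ \cite{G13}. With $x_0=0$, the axial forms are the multiples of
\[
\frac1N\sum_{k=1}^N(x_k-x_{k-1})^2-(1-r)\frac{x_N^2}{N^2},\qquad 0\le r\le1 .
\]
For any bowl-shaped loss, it is therefore enough to use the TA MSD at unit lag, corrected by a fraction of the squared empirical drift. Subtracting one half of it achieves Eq.~(\ref{half}) whatever the values of $\mu$ and $\sigma$.

\section*{Conclusion}

We showed that the forms (\ref{axial}) suffice to optimize the entire distribution of a quadratic statistic of a non-centered Gaussian process. Any other form with a positive eigenvalue is strictly improved by an axial one on all intervals around a prescribed target, and the improvement is given by the two scalar equations (\ref{recipe}). This yields the benchmark (\ref{window}) for error probabilities and the exact class (\ref{range}) for convex losses. The cumulant bound of \cite{G13} is one case of Eq.~(\ref{cum}).

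The theorem fixes either the crossing point or the mean; we do not claim that both can be prescribed together. As in \cite{G13}, forms are compared for a given process, and their means may depend differently on its physical parameters. Requiring unbiasedness over a whole family of processes imposes further constraints and is a separate problem.

\appendix

\section{Log-concavity}\label{appA}

We prove (L1). We first show that a generalized sum with nonnegative scales has a log-concave distribution function. Results of this kind are known for sums of central chi-square variables \cite{MO} and for compound sums \cite{BSF}; we include a direct proof.

The distribution function of $G$ is concave on $[0,\infty)$, hence log-concave. For $P(w)$ with $w>0$, let $\pi_j$ be the Poisson probabilities with mean $w/2$, and let $A_j=\pi_0+\dots+\pi_j$. Counting the points of a unit rate Poisson process in $[0,y]$ gives
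\[
\P\{P(w)\le y\}=e^{-y}\sum_{j\ge0}A_j\frac{y^j}{j!}\qquad(y\ge0).
\]
The logarithmic derivative of this function is the average of $\pi_{j+1}/A_j$ with weights proportional to $A_jy^j/j!$. The averaged sequence decreases, because
\[
\frac{A_j}{\pi_{j+1}}=\sum_{i=1}^{j+1}\frac{(j+1)!}{(j+1-i)!}\Big(\frac2w\Big)^i
\]
increases with $j$. Applying $y\,\partial_y$ to the average gives the covariance of $j$ and $\pi_{j+1}/A_j$, which is nonpositive. The distribution function of $P(w)$ is thus log-concave.

Next, let $X_i$ be independent variables with log-concave distribution functions $F_i$. The functions $T_i(t)=\inf\{y:\ln F_i(y)+t\ge0\}$ are convex on $(0,\infty)$, and $X_i$ has the law of $T_i(E_i)$. Therefore
\[
\P\Big\{\sum_iX_i\le y\Big\}=\int_{t_i>0}{\bf 1}\Big\{\sum_iT_i(t_i)\le y\Big\}\prod_ie^{-t_i}dt_i .
\]
The integrand is jointly log-concave in $y$ and the $t_i$. Marginals of log-concave functions are log-concave \cite{Prekopa}, which proves the claim.

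Finally, for $L'>L$, the density of $S+L'E$ is
\[
\frac1{L'}\,e^{-y/L'}\big\langle e^{S/L'}\,{\bf 1}\{S\le y\}\big\rangle .
\]
Under the probability measure tilted by $e^{S/L'}$, the variable $S$ is again a generalized sum with nonnegative scales. Each scale $\lambda$ becomes $\lambda/(1-\lambda/L')$, and each weight $w_j$ becomes $w_j/(1-\nu_j/L')$. The density above is thus an exponential times a log-concave distribution function. Taking the pointwise limit $L'\downarrow L$ proves (L1).

\section{Derivatives and strictness}\label{appB}

If $S$ has a positive gamma scale, its characteristic function is $O(|k|^{-1/2})$, and
\[
F(y)=\frac12-\frac1\pi\int_0^\infty{\rm Im}\big[e^{-iky}\phi(k)\big]\frac{dk}k .
\]
The derivatives of $\phi$ with respect to $\lambda_i$, $\nu_j$ and $w_j$ equal $ik\phi/2$ multiplied by
\[
\frac1{1-ik\lambda_i},\qquad\frac{w_j}{(1-ik\nu_j)^2},\qquad\frac{\nu_j}{1-ik\nu_j},
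\]
respectively. When the varied scales stay away from zero, the differentiated integrands are $O((1+k)^{-3/2})$, locally uniformly in the parameters. Differentiation under the integral gives Eq.~(\ref{der}).

Under the assumptions of (L2), the characteristic function $\phi$ of $u$ is integrable. Hence $u$ is continuous on $\R$ and
\[
u(y)=\frac1\pi\,{\rm Re}\int_0^\infty e^{-iky}\phi(k)\,dk .
\]
In the sector $-\pi/4\le\arg k\le0$, one has $|1-ik\lambda|\ge\max\{1,|k\lambda|\}/\sqrt2$ for every real $\lambda$. So $\phi$ is analytic there and is $O((1+|k|)^{-3/2})$. For $y>0$ we rotate the contour to $\arg k=-\pi/4$, where the integrand decays exponentially. This shows that $u$ is real analytic on $(0,\infty)$.

The analytic nonincreasing function $u'/u$ is therefore either strictly decreasing or constant. In the second case, $u(y)=Ae^{-\alpha y}$ on $(0,\infty)$ with $A>0$. If all scales are nonnegative, this contradicts $u(0)=0$. If the largest scale $L$ is carried by three gamma terms, then $\int_0^\infty e^{sy}u(y)\,dy$ is finite for $0<s<1/L$ and grows at least as fast as $(1-sL)^{-3/2}$ when $s\uparrow1/L$. It cannot equal $A/(\alpha-s)$. This proves (L2).

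\end{document}
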